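\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\sol}{\mathcal S^1}
\newcommand{\sm}{\setminus}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\parag}[1]{\medskip\noindent{\bfseries #1}}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Topology and rigidity of the degenerate end for infinitely renormalizable quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Lyubich--Minsky hyperbolic 3-lamination of every rational map fibers over the circle. For an infinitely renormalizable quadratic polynomial with a priori bounds, we describe it as an infinite stack of blocks, one for each renormalization. This answers a question of Lyubich and Minsky about the Feigenbaum polynomial. We then classify the degenerate ends: two of them are homeomorphic if and only if the two sequences of renormalization types eventually agree, up to a shift and complex conjugation.
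\end{abstract}

\section{Introduction and basic theory}

Renormalization has long been compared with the degeneration of hyperbolic 3-manifolds. A degenerate end of such a manifold carries a combinatorial invariant which controls its geometry. Building on Sullivan's solenoidal surfaces \cite{Su}, Lyubich and Minsky \cite{LM} supplied the corresponding object for a rational map $f$: a lamination $\MM_f$ by hyperbolic 3-orbifolds. In Problem 6 of \cite[\S10]{LM} they asked for its topology. In particular, they asked whether for the Feigenbaum polynomial it reflects the cascade of bifurcations starting from $z^2$.

Kawahira \cite{Kaw} studied $\MM_f$ for hyperbolic and parabolic quadratic maps. For infinitely renormalizable maps the closest work is that of Cabrera and Kawahira \cite{CK}, which extends \cite{Ca}. They consider the two-dimensional regular part. For non-real parameters with a priori bounds, they show that its oriented topological type determines the combinatorics. They name Problem 6 as their motivation and leave it open, because their decomposition into blocks is not invariant under the dynamics.

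This paper solves that problem and goes on to classify the ends. We prove the following.
\begin{itemize}
\item For every rational map, $\MM_f$ is the mapping torus of the dynamics on the affine lamination (Fibration Theorem, Theorem \ref{fib}).
\item For an infinitely renormalizable $f_c(z)=z^2+c$ with a priori bounds, $\MM_c$ has two ends. One is a product. The other, the \emph{degenerate end}, is an infinite stack of blocks, and the $n$-th block depends only on the type of the $n$-th renormalization (Structure Theorem, Theorem \ref{str}).
\item The tail of the sequence of renormalization types, up to complex conjugation, is a complete topological invariant of the degenerate end (Main Theorem, Theorem \ref{main}).
\end{itemize}
The last statement is the principal one. The rigidity arguments of \cite{Ca,CK} read the combinatorics from the solenoid at infinity. Here we are given only an arbitrarily small neighborhood of the other end, and a homeomorphism that need not respect the dynamics, the fibration or the blocks. We have to show that the levels of renormalization can be recognized topologically.

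The results apply unconditionally to all real infinitely renormalizable parameters and to all parameters of bounded type. We do not treat infinitely renormalizable maps without a priori bounds, and we prove no new case of the MLC conjecture.

\parag{Outline of this paper.}
The rest of this section recalls what we need about renormalization. Section 2 contains the Fibration Theorem, Section 3 the Structure Theorem, and Section 4 the Main Theorem.

\subsection{Preliminary}

\parag{Renormalization and a priori bounds.}
Let $f=f_c$ be infinitely renormalizable, and let $P$ be the closure of the orbit of $0$. Let $1=p_0<p_1<\cdots$ be all the periods of simple renormalizations. Write $g_n=f^{p_n}:U_n\to V_n$ for the renormalization about $0$, $K_n$ for its filled Julia set, and $f_{c_n}$ for its straightening. The little Julia sets $f^j(K_n)$, $j\in\Z/p_n$, can meet only at their $\beta$-fixed points \cite[Ch.~7]{Mc}.

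Let $\CC$ be the class of such $c$ with \emph{a priori bounds}, in the following usual unbranched form. For some $\epsilon>0$ and infinitely many $n$, the domains can be chosen so that
$$\operatorname{mod}(V_n\sm\overline{U_n})\ge\epsilon\qquad\text{and}\qquad V_n\cap P\subset K_n.$$
The class $\CC$ contains all real infinitely renormalizable parameters \cite{LS,LY} and all those with $p_{n+1}/p_n$ bounded \cite{Kahn,DL}. If $c\in\CC$ then $c_n\in\CC$. For $c\in\CC$ we use two facts.
\begin{enumerate}
\item[(A1)] The Julia set is locally connected \cite{Ji}.
\item[(A2)] \cite[Ch.~9]{Mc} The set $P$ is a Cantor set on which $f$ acts as an adding machine. For $n\ge1$ let $\gamma_n^j$ be the hyperbolic geodesic of $\C\sm P$ homotopic to a curve closely surrounding $f^j(K_n)$. These geodesics are simple and disjoint. They bound closed disks $D_n^j$, and the unions $D_n=\bigsqcup_jD_n^j$ satisfy $P\subset D_{n+1}\subset\intr D_n$. A component $\tilde D_n^j$ of $f^{-1}(D_n^{j+1})$ is isotopic to $D_n^j$ rel $P$. The diameters of the disks tend to $0$. There is an $\ell$ such that, for infinitely many $n$, all $\gamma_n^j$ have length at most $\ell$.
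\end{enumerate}
We let $D_0=D_0^0$ be a large disk, with boundary $\gamma_0^0$.

\parag{Combinatorics.}
The parameter $c_n$ lies in a little Mandelbrot copy of period $p_{n+1}/p_n$, with center $s_n$. The sequence $(s_0,s_1,\dots)$ is the \emph{combinatorics} of $c$. That of $c_n$ is $(s_n,s_{n+1},\dots)$. Put $\sigma_0=0$ and $\sigma_{n+1}=\sigma_n*s_n$, where $*$ denotes tuning. The $\sigma_n$ are the centers of all the copies containing $c$. Two maps in $\CC$ with the same combinatorics have the same lamination. By (A1) they are topologically conjugate on $\C$ \cite{Do}.

\parag{Topological polynomials and tuning.}
A \emph{topological polynomial} will be a branched covering $F:\C\to\C$ of degree two, together with a compact forward invariant set $Q$ containing the critical point. Two of them are \emph{equivalent} if $\varphi_0F=F'\varphi_1$ for homeomorphisms $\varphi_0,\varphi_1$ that are isotopic rel $Q$ and send $Q$ onto $Q'$. If $Q$ is a cycle, then $F$ is equivalent to a unique superattracting $f_s$, by an orientation preserving equivalence unique up to isotopy. This is Thurston's theorem \cite{DH2} together with the Berstein--Levy theorem.

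A \emph{reducing cycle} is a family of disjoint closed disks $\Delta_j$, $j\in\Z/p$, with the following properties. Each disk meets $Q$, their interiors cover $Q$, and a component of $F^{-1}(\Delta_{j+1})$ is isotopic to $\Delta_j$ rel $Q$. Such a cycle gives two topological polynomials. One comes from collapsing the disks, and the other from the first return to the critical disk. We use the standard topological description of tuning \cite{DH1,Mc,Pi}.
\begin{enumerate}
\item[(A3)] For the cycle $D_n$ of $f_c$, the collapsed map is equivalent to $f_{\sigma_n}$ and the first return map to $f_{c_n}$. Collapsing $D_{n+1}$ in the first return map gives $f_{s_n}$. Conversely, suppose that a reducing cycle of a superattracting $f_\sigma$ has collapsed map $f_a$ and first return map $f_b$. Then $\sigma=a*b$, and the cycle is isotopic to the one surrounding the little Julia sets of this tuning.
\end{enumerate}
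The converse follows from Thurston's uniqueness theorem. The two pieces determine the map up to Dehn twists about the cycle, and these can be removed because the return has degree two.

\begin{lemma}\label{red}
For $c\in\CC$, every reducing cycle of $f_c$ is isotopic to $D_n$ for some $n\ge0$.
\end{lemma}

\parag{Proof.}
Take $m$ so large that $D_m$ misses the boundary curves of the cycle and the isotopies in its definition. The cycle then survives the collapse of $D_m$. By (A3), $\sigma_m=a*b$, where $f_a$ is the collapsed map of the given cycle. So $c$ lies in the copy centered at $a$, and $a=\sigma_n$ for some $n\le m$. The given cycle and $D_n$ are both isotopic to the cycle of this tuning. \QED

\section{Inverse limits and 3-laminations}

\subsection{Inverse limits and mapping tori}

\parag{Natural extensions.}
For a topological polynomial $(F,Q)$, let $\NN_F$ be the space of full orbits $z=(z_i)_{i\in\Z}$ in $\C$. It carries the shift $\hat F$ and the projections $\pi_i(z)=z_{-i}$. Let $\hat Q$ be the set of orbits contained in $Q$, and put $\RR_F=\NN_F\sm\hat Q$.

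The open sets $\pi_i^{-1}(\C\sm Q)$ increase with $i$ and exhaust $\RR_F$. Over $\C\sm Q$, the map $\pi_i$ is a bundle with Cantor fiber, so homotopies lift through it. Path components are called \emph{leaves}. A compact piece of a leaf is embedded in $\C\sm Q$ by $\pi_i$ for all large $i$. For $F=f_c$ and $Q=P$ we write $\NN_c$ and $\RR_c$.

\parag{Mapping tori.}
For an invariant set $X$ put
$$T(X)=X\times\R\,/\,(z,t+1)\sim(\hat Fz,t).$$
This space has a map $t$ to $\R/\Z$ and a flow that increases $t$. The \emph{degree} of a loop is its degree under $t$. Each leaf of $T(\RR_F)$ is the quotient of (leaf)$\times\R$ by a subgroup of $\Z$.

\begin{lemma}\label{equiv}
An equivalence between $(F,Q)$ and $(F',Q')$ induces a homeomorphism $T(\NN_F)\to T(\NN_{F'})$ that preserves $t$ and sends $T(\hat Q)$ onto $T(\hat Q')$.
\end{lemma}

\parag{Proof.}
Lift the isotopy $(\varphi_t)_{0\le t\le1}$ repeatedly. This gives an isotopy $(\varphi_t)_{t\ge0}$ rel $Q$ with $\varphi_tF=F'\varphi_{t+1}$. Define homeomorphisms $\Phi_t:\NN_F\to\NN_{F'}$ by $\Phi_t(z)_{-i}=\varphi_{t+i}(z_{-i})$ for $i\ge0$. Then $\hat F'\Phi_1=\Phi_0\hat F$, so the map $(z,t)\mapsto(\Phi_tz,t)$, $0\le t\le 1$, descends to the mapping tori. \QED

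\parag{Example: Sullivan's surface.}
Let $\sol$ be the dyadic solenoid, the inverse limit of doubling on $\R/\Z$. Let $S=T(\sol)$ be the mapping torus of $x\mapsto2x$. Then $T(\RR_0)\approx S\times\R$, the second coordinate being $2^t\log|z_0|$. For any connected Julia set, the B\"ottcher coordinate identifies the part of $T(\RR_c)$ over the basin of infinity with $S\times(0,\infty)$. The complement of $S\times(1,\infty)$ in $T(\NN_c)$ is compact.

\subsection{The Fibration Theorem}

We recall the construction of \cite[\S7]{LM}. Let $f$ be a rational map of degree $d\ge2$. Consider sequences $\psi=(\psi_0,\psi_{-1},\dots)$ of non-constant meromorphic functions on $\C$ with $f\psi_{-i-1}=\psi_{-i}$. Give them the topology of locally uniform convergence in each coordinate. A conformal isomorphism from $\C$ onto a leaf of the regular part of the natural extension defines such a sequence. Let $X_f$ be the closure of the set of these uniformizations. The group $\C^*$ acts by precomposition and $\hat f$ by postcomposition. The affine lamination, the hyperbolic lamination and its quotient are
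$$\mathcal A_f=X_f/\C^*,\qquad\mathcal H_f=X_f/\{|\lambda|=1\},\qquad\MM_f=\mathcal H_f/\hat f.$$

\begin{theorem}[Fibration Theorem]\label{fib}
For every rational map $f$ of degree at least two, $\MM_f$ is homeomorphic to the mapping torus of $\hat f:\mathcal A_f\to\mathcal A_f$.
\end{theorem}

\parag{Proof.}
Let $\mu$ be the measure of maximal entropy. It has no atoms, its support is $J(f)$, and $f^*\mu=d\mu$. Locally it is the Laplacian of a continuous function. For $\psi\in X_f$ put $\nu_\psi=\psi_0^*\mu$ and $\rho(\psi)=\operatorname{dist}(0,\psi_0^{-1}J(f))$, which is finite by Picard's theorem. Define
$$m(\psi)=\int_\C\Big(1-\frac{|w|}{1+\rho(\psi)}\Big)_+\,d\nu_\psi(w).$$
The function $\rho$ is continuous by Hurwitz's theorem. The measure $\nu_\psi$ varies continuously because its potentials do. Hence $m$ is continuous. It is invariant under rotations, and $m(\hat f\psi)=d\,m(\psi)$. For $r>0$,
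$$m\big(\psi(r\,\cdot)\big)=\int_\C\Big(1-\frac{|w|}{r+\rho(\psi)}\Big)_+\,d\nu_\psi(w).$$
The support of $\nu_\psi$ lies in $\{|w|\ge\rho(\psi)\}$ and meets $\{|w|=\rho(\psi)\}$, and there is no atom. So this expression is continuous and strictly increasing in $r$, and tends to $0$ as $r\to0$. As $r\to\infty$ it tends to $\nu_\psi(\C)$. This mass is infinite, since $\psi_0=f^i\psi_{-i}$ and $\psi_{-i}$ omits at most two values.

Thus $\psi\mapsto([\psi],-\log_dm(\psi))$ is a continuous bijection $\mathcal H_f\to\mathcal A_f\times\R$. Its inverse is continuous by strict monotonicity in $r$. It conjugates $\hat f$ to $(x,t)\mapsto(\hat fx,t-1)$. \QED

\subsection{Regular parts of infinitely renormalizable maps}

The next proposition is essentially known; see \cite[Lemma 4.6]{LM}, \cite[\S3]{KL} and \cite[\S2.2]{CK}. We include a proof under our exact hypothesis.

\begin{proposition}\label{reg}
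Let $c$ be superattracting or in $\CC$. Then $\RR_c$ is the regular part, its leaves are conformal planes, and $\mathcal A_{f_c}$ is equivariantly homeomorphic to $\RR_c$. Hence $\MM_c:=\MM_{f_c}\approx T(\RR_c)$.
\end{proposition}

\parag{Proof.}
For superattracting $c$ the first two assertions are in \cite{LM}. Let $c\in\CC$. Pulling back $D_n^j$ along an orbit in $\hat P$ meets the critical point once in every $p_n$ steps. So all points of $\hat P$ are irregular, and $\RR_c$ is the regular part.

Take a Jordan curve in a leaf $L$. For large $i$, its image under $\pi_i$ bounds a disk $\Delta_i$, and $f:\Delta_{i+1}\to\Delta_i$ is univalent. If all $\Delta_i$ met $P$, they would contain an orbit of $\hat P$, which would be regular. So some $\Delta_i$ misses $P$ and lifts to $L$. Thus $L$ is simply connected. It is not compact, since $\pi_0=f^i\pi_i$ would then have unbounded degree.

Suppose that $L$ is hyperbolic, and let $z\in L$. Lifting from $\C\sm P$ to $L$ does not increase hyperbolic length. Each ball of $L$ about $z$ is embedded in $\C\sm P$ by $\pi_i$ for large $i$. Hence the injectivity radius of $\C\sm P$ at $z_{-i}$ tends to infinity. In particular $z_{-i}\to P$.

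Given $i_0$, choose a level $n$ with lengths at most $\ell$ and with $z_{-i_0}\notin D_n$. There are $i\ge i_0$ and $j$ with $z_{-i}\notin D_n$ and $z_{-i-1}\in D_n^j$. Then $z_{-i-1}\in D_n^j\sm\tilde D_n^j$. The boundaries of these two disks are homotopic and have length at most $2\ell$. The geodesic homotopy between them consists of essential loops of length at most $2\ell$, and one of these passes through $z_{-i-1}$. This is a contradiction, so $L$ is a plane.

Now let $\psi^k,\psi$ uniformize leaves, with $\psi^k(0)\to\psi(0)$ in $\RR_c$. Given $R$, choose $i$ so that $\pi_i\psi$ embeds $\{|w|\le R\}$ in $\C\sm P$. For large $k$, lift this disk through $\psi^k(0)$. This gives univalent maps $j_k$ on the disk with $\pi_i\psi^kj_k=\pi_i\psi$ and $j_k(w_k)=0$, where $w_k\to0$. Rescale $\psi^k$ so that $j_k'(w_k)=1$. By Koebe's theorem, $j_k$ is close to the identity on any fixed disk when $R$ and $k$ are large. So the rescaled $\psi^k$ converge to $\psi$. Hence $\RR_c\to\mathcal A_{f_c}$ is continuous.

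Finally, let $\psi'$ be a limit of uniformizations. As $\psi'_0$ is non-constant and entire, we may translate so that $\psi'(0)\in\RR_c$. By the previous paragraph, $\psi'$ is a linear reparametrization of a uniformization. So $\RR_c\to\mathcal A_{f_c}$ is onto, and evaluation at $0$ is its continuous inverse. \QED

\section{Structure Theorem}

\parag{Blocks.}
Let $G$ be a topological polynomial and $\Xi$ a Cantor set. Put
$$Y_G=\NN_G\sqcup(\C\times\Xi\times\Z).$$
We think of $(w,\xi,k)$ as an orbit that starts at $w$ at time $k$, with past $\xi$. The second summand is open and has the product topology. A sequence $(w,\xi,k)$ converges to $z\in\NN_G$ when $k\to-\infty$ and $G^{i-k}(w)\to z_i$ for every $i$. The shift extends by $(w,\xi,k)\mapsto(w,\xi,k-1)$.

Lemma \ref{equiv} extends to $Y_G$. Put $\Phi_t(w,\xi,k)=(\varphi_{t-k}(w),\xi,k)$, with $\varphi_s=\varphi_0$ for $s<0$.

For $a$ superattracting or in $\CC$, define
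$$\MM_a^+=T(Y_{f_a}\sm\hat P).$$
It consists of the closed \emph{core} $\MM_a$ and an open set $\C\times\Xi\times\R$ of \emph{extra leaves}, each accumulating on the core. Every leaf of $\MM_a$ meets the connected set $S\times(0,\infty)$. So $\MM_a$ and $\MM_a^+$ are connected.

\begin{theorem}[Structure Theorem]\label{str}
Let $c\in\CC$. There are open sets $O_1\supset\overline{O_2}\supset O_2\supset\overline{O_3}\supset\cdots$ in $\MM_c$, with empty intersection and with compact two-dimensional laminations $\Sigma_n$ as boundaries, such that for all $n\ge1$:
\begin{enumerate}
\item $\MM_c\sm\overline{O_n}\approx\MM_{\sigma_n}$;
\item $O_n\sm\overline{O_{n+1}}\approx\MM^+_{s_n}$, and $\Sigma_n\times\R\approx\MM_0^+$;
\item $O_n\approx\MM^+_{c_n}$;
\item $\MM_c$ has exactly two ends. The outer end has a neighborhood $S\times[1,\infty)$. The degenerate end has the $O_n$ as a basis of neighborhoods, and has no neighborhood of the form $Z\times[0,\infty)$ with $Z$ compact.
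\end{enumerate}
\end{theorem}

\parag{Note.}
For the Feigenbaum parameter all $s_n$ equal $-1$, and $\sigma_n$ is the superattracting parameter of period $2^n$ in the cascade. So $\MM_c$ is an increasing union of copies of $\MM_{\sigma_1},\MM_{\sigma_2},\dots$. Each bifurcation adds one copy of the same block $\MM^+_{-1}$. This answers the question of \cite{LM} recalled in the introduction.

The blocks of \cite{CK} come from orbits that stay in a renormalization domain, and correspond to our cores. A neighborhood of the end also contains orbits that leave in the distant past. These form the extra leaves.

\subsection{Proof of the Structure Theorem}

By Lemma \ref{equiv}, we may change $f$ by an isotopy rel $P$. We use this freedom to make all the levels invariant at once.

\parag{An invariant model.}
Enlarge each $D_n^j$ slightly to a closed disk $E_n^j$. Keep the disks of each level disjoint, add no point of $P$, and keep $E_{n+1}\subset\intr D_n$, where $E_n=\bigsqcup_jE_n^j$.

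There is a homeomorphism $\kappa$, isotopic to the identity rel $P$, with $\kappa(E_n^j)=\tilde D_n^j$ for all $n\ge1$ and all $j$. Indeed, (A2) lets us arrange this one level at a time, the isotopy for level $n+1$ being supported in $E_n$. Both families of disks shrink to points, so the isotopies and their inverses converge uniformly.

Put $F=f\circ\kappa$. Then $\MM_c\approx T(\RR_F)$, and
$$F:E_n^j\to D_n^{j+1}\subset\intr E_n^{j+1}$$
is a proper map. Let $A_n\subset\NN_F$ be the compact set of orbits contained in $E_n$. Let $B_n$ be the open set of orbits that meet $E_n$.

\parag{Separating laminations.}
Choose a continuous $\eta_n:\C\to[0,1]$, equal to $1$ on $D_n$ and supported in $\intr E_n$. Along any orbit, the sequence $\eta_n(z_i)$ is nondecreasing and has at most one term other than $0$ or $1$. Hence
$$\tau_n(z,t)=t+\sum_{i\le0}\eta_n(z_i)-\sum_{i>0}\big(1-\eta_n(z_i)\big)$$
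defines a continuous function $T(\NN_F)\to[-\infty,\infty]$. It increases at unit speed along the flow. It equals $+\infty$ exactly on $T(A_n)$, and $-\infty$ exactly off $T(B_n)$. Also $\tau_{n+1}\le\tau_n$. Put
$$\Sigma_n=\{\tau_n=n\},\qquad O_n=\{\tau_n>n\}\sm T(\hat P).$$
The sets $\{\tau_n\ge n\}$ are compact and decrease to $T(\hat P)$. Each $\Sigma_n$ is a compact local cross-section of the flow in $T(\RR_F)$, hence a two-dimensional lamination.

The region $O_n\sm\overline{O_{n+1}}$ meets each flow line of $T(B_n\sm A_{n+1})$ in a nonempty interval. Moving each point $x$ along the flow for time
$$\frac1{n+1-\tau_{n+1}(x)}-\frac1{\tau_n(x)-n}$$
stretches this interval onto the whole line. Doing the same at one endpoint only for the first two regions below, we get
\begin{equation}\label{stretch}
\begin{gathered}
\MM_c\sm\overline{O_n}\approx T(\NN_F\sm A_n),\qquad O_n\approx T(B_n\sm\hat P),\\
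O_n\sm\overline{O_{n+1}}\approx T(B_n\sm A_{n+1}),\qquad\Sigma_n\times\R\approx T(B_n\sm A_n).
\end{gathered}
\end{equation}
In particular, the inclusion $O_n\subset T(B_n\sm\hat P)$ is a homotopy equivalence.

\parag{Proof of 1.}
Choose polar coordinates in which $E_n^j$ has radius $1$ and $D_n^j$ has radius $1/2$. Define $F_n$ to be $F$ outside $E_n$, and the cone on the boundary values inside. The centers form a cycle containing the critical point of $F_n$. The only full orbits of $F_n$ contained in $E_n$ are those of this cycle.

An orbit not contained in $E_n$ is determined by its distant past, which lies outside $E_n$. There $F=F_n$. This identifies $\NN_F\sm A_n$ with $\RR_{F_n}$, equivariantly and homeomorphically. By (A3), $F_n$ is equivalent to $f_{\sigma_n}$. Now apply (\ref{stretch}), Lemma \ref{equiv} and Proposition \ref{reg}.

\parag{Proof of 2 and 3.}
Write $p=p_n\ge2$. The set $B_n$ is a disjoint union of $p$ open sets permuted cyclically. So $T(B_n)$ is the mapping torus of $\hat F^p$ on one of them, say
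$$B_n^0=\{z:\ z_{ip}\in E_n^0\text{ for all large }i\}.$$

The components of the plane open set $\bigcup_iF^{-ip}(\intr E_n^0)$ are increasing unions of disks, hence simply connected. The map $F^p$ sends each of them properly onto another. Its only critical point in this open set is $0$. So $G=F^p$ is a topological polynomial on the component $U\supset E_n^0$, and $F^p$ is a homeomorphism on every other component.

For $z\in B_n^0$, either $z_{ip}\in U$ for all $i$, or there is a least $k$ with $z_{kp}\in U$. In the second case $z$ is determined by $k$, by $z_{kp}$, and by the earlier inverse branches. These are univalent on $U$. There are $2^p-2$ choices for the first branch and $2^p$ for each later one, so they form a Cantor set. This gives an equivariant homeomorphism $B_n^0\approx Y_G$.

By (A3), $G$ is equivalent to $f_{c_n}$, which proves 3. Now apply the same description to $F_{n+1}$ and to $F_n$ in place of $F$, using the identification in the proof of 1. The first return maps are equivalent to $f_{s_n}$ and to $f_0$. Hence
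\begin{equation}\label{collar}
T(B_n\sm A_{n+1})\approx\MM^+_{s_n},\qquad T(B_n\sm A_n)\approx\MM_0^+,
\end{equation}
which proves 2.

\parag{Proof of 4.}
The sets $O_n$ and $S\times(R,\infty)$ are connected. Their complements in $\MM_c$, taken together, are compact and exhaust $\MM_c$. So there are exactly two ends.

Every loop in $O_m$ has degree divisible by $p_m$. On the other hand, $O_n$ contains a loop of degree $p_n$, given by the $\beta$-fixed point in its core. In a product neighborhood this loop could be pushed into $O_m$ with $m>n$, which is impossible. \QED

\section{Rigidity}

We say that two ends are \emph{homeomorphic} if there is a homeomorphism $\Theta:W\to W'$ between open neighborhoods of them, such that $x$ tends to the first end exactly when $\Theta(x)$ tends to the second.

\begin{theorem}[Main Theorem]\label{main}
Let $c,c'\in\CC$ have combinatorics $(s_i)$ and $(s'_i)$.
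\begin{enumerate}
\item The degenerate ends of $\MM_c$ and $\MM_{c'}$ are homeomorphic if and only if there are $N,n\ge0$ such that either $s_{N+i}=s'_{n+i}$ for all $i\ge0$, or $s_{N+i}=\overline{s'_{n+i}}$ for all $i\ge0$.
\item $\MM_c$ and $\MM_{c'}$ are homeomorphic if and only if this holds with $N=n=0$.
\end{enumerate}
\end{theorem}

Infinitely renormalizable parameters are combinatorially rigid within the real family \cite{Ly,GS}. Those of bounded type are combinatorially rigid in the complex family \cite{Ly,Kahn,DL}. This gives the following consequence.

\begin{corollary}
Let $c,c'$ be infinitely renormalizable, and either both real or both of bounded type. The degenerate ends of $\MM_c$ and $\MM_{c'}$ are homeomorphic if and only if some renormalization of $f_c$ is hybrid equivalent to a renormalization of $f_{c'}$ or of $f_{\overline{c'}}$. The whole laminations are homeomorphic if and only if $c'\in\{c,\bar c\}$.
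\end{corollary}

\subsection{Combinatorics of quadratic polynomials}

Let $c\in\CC$, and let $\theta$ be periodic under doubling. Define $v_c(\theta)$ to be the period of $\theta$ divided by the period of the landing point of the ray of angle $\theta$. Note that $v_c(2\theta)=v_c(\theta)$ and $v_{\bar c}(\theta)=v_c(-\theta)$.

\begin{lemma}\label{val}
If $c,c'\in\CC$ and $v_c(\theta)=v_{c'}(\theta)$ for all periodic $\theta\ne0$, then $c$ and $c'$ have the same combinatorics.
\end{lemma}

\parag{Proof.}
We use the theory of orbit portraits \cite{Mi}. We have $v_c(\theta)>1$ exactly when $\theta$ belongs to a satellite portrait of $f_c$. That portrait is determined by $\theta$ and $v_c(\theta)$. A portrait occurs for $f_c$ exactly when $c$ lies in its wake. So $c$ and $c'$ lie in the same satellite wakes.

Suppose that one of them lies in a primitive wake. Being infinitely renormalizable, it lies in a limb of the hyperbolic component at the root of that wake. So it lies in a satellite subwake, and then so does the other parameter. Thus $c$ and $c'$ lie in the same wakes, which means that they are combinatorially equivalent. \QED

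\subsection{Topology of solenoids and periodic leaves}

\parag{Maps of the solenoid.}
We have $\check H^1(\sol;\Z)=\Z[1/2]$. Every self-map of $\sol$ is homotopic to an affine map $x\mapsto rx+\omega$ with $r\in\Z[1/2]$ \cite{Sc}. It is a homotopy equivalence exactly when its degree $r$ is a \emph{unit}, that is, $r=\pm2^k$. The use of affine representatives in this subject is due to Cabrera \cite{Ca}, following Kwapisz \cite{Kw}.

By the Wang sequence, $\check H^1(S;\Z)$ is infinite cyclic and generated by $t$. A periodic angle $\theta$ gives a periodic point $\hat\theta\in\sol$ and a closed flow line $\lambda_\theta\subset S$.

\parag{Fiber maps.}
Suppose that a map from a continuum to $T(\RR_c)$ has null-homotopic $t$-coordinate. Lift it to $\RR_c\times\R$ and project to $\RR_c$. We call the result its \emph{fiber map}. It is defined up to a power of $\hat f$.

For a map $H:S\to\MM_c$ we have $t\circ H\simeq p\,t$ for an integer $p$. So $H|\sol$ has a fiber map $h$, which we also call the fiber map of $H$. It satisfies
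\begin{equation}\label{eq}
h(2x)\simeq\hat f^{\,p}h(x).
\end{equation}

\parag{Winding.}
Any map $u:\sol\to\C\sm P$ is homotopic to a loop composed with the $i$-th projection $\sol\to\R/\Z$, for large $i$. Homotopies factor in the same way. The group $\pi_1(\C\sm P)$ is free. So either $u$ is null-homotopic, or the loop is the $e$-th power of an indivisible class $\delta$, with $e\ge1$. In the second case $\delta$ and $e/2^i$ depend only on the homotopy class of $u$. We say that $u$ \emph{winds along $\delta$ at rate $e/2^i$}, ignoring orientations.

Precomposing with a map of degree $r\neq0$ multiplies the rate by $|r|$. Essential simple closed curves are indivisible.

We say that $h:\sol\to\RR_c$ has \emph{level $n$} if, for all large $j$, the map $\pi_jh$ winds along one of the curves $\gamma_n^a$ at a unit rate. This notion is the same for $f$ and for the model $F$, since the homeomorphisms $\varphi_t$ relating them are isotopic to the identity rel $P$.

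\begin{lemma}\label{loops}
Let $c\in\CC$, and suppose that the fiber map $h$ of $H:S\to\MM_c$ has level $n\ge0$. Then there is a sign $\varepsilon$ with the following property. For every periodic $\theta\ne0$, the fundamental group of the leaf containing $H(\lambda_\theta)$ is infinite cyclic, and this loop is the $v_{c_n}(\varepsilon\theta)$-th power of a generator.
\end{lemma}

\parag{Proof.}
We work with $f$. Take an equipotential $\gamma$ of $g_n$ close to $K_n$. It is isotopic to $\gamma_n^0$. The backward orbits of $g_n$ starting on $\gamma$ form a solenoid $\iota:\sol\to\RR_c$, parametrized by external angles. Sliding along the rays gives $\hat f^{p_n}\iota(x)\simeq\iota(2x)$.

Any other component of $\pi_0^{-1}(\gamma)$ is a circle bounding a disk in its leaf. Indeed, its pullbacks eventually bound disks that miss $P$.

After composing $h$ with a power of $\hat f$, we may assume that $\pi_0h$ maps to $\C\sm P$ and is homotopic there to a map into $\gamma$. Lift this homotopy. The image of the resulting map is connected, and it cannot lie in one of the circles, since $h$ is not null-homotopic. Thus
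$$h(x)\simeq\iota(\varepsilon2^kx+\omega)$$
for some sign $\varepsilon$, integer $k$ and $\omega\in\sol$.

Compare the curves and the rates on the two sides of (\ref{eq}). The curves agree only if $p=ep_n$ for an integer $e$, and the rates then give $2^e=2$. So $p=p_n$, and (\ref{eq}) becomes $\iota(y+\omega)\simeq\iota(y+2\omega)$ as maps of $y\in\sol$. Taking $y=-\omega$, we see that $\iota(0)$ and $\iota(\omega)$ lie in one leaf.

Backward orbits in one leaf are asymptotic, by the Shrinking Lemma \cite{LM}. So the backward $g_n$-orbit defining $\iota(\omega)$ converges to the $\beta$-fixed point. Only the ray of angle $0$ lands there. By (A1) for $c_n$, the angles $\omega_{-i}$ tend to $0$. Hence $\omega$ lies in the path component of $0$, and we may take $\omega=0$.

It follows that $h(\hat\theta)$ lies in the leaf $L$ of the periodic orbit of $y$, where $y$ is the landing point of the ray of $g_n$ with angle $\varepsilon2^k\theta$. Two asymptotic periodic orbits coincide. So the stabilizer of $L$ is generated by $\hat f^m$, where $m$ is the period of $y$ under $f$. The corresponding leaf of $\MM_c$ has cyclic fundamental group, with a generator of degree $m$.

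Since $\theta\ne0$, the point $y$ is not the $\beta$-fixed point, and so it lies in only one little Julia set. Thus $m$ is $p_n$ times the period of $y$ under $g_n$. The loop $H(\lambda_\theta)$ has degree $p_n$ times the period of $\theta$. The quotient is $v_{c_n}(\varepsilon\theta)$. \QED

\subsection{Homeomorphisms of the degenerate end}

From now on we use the models $F$ and $F'$ of Section 3. Primes refer to $c'$.

By (\ref{collar}), $T(B_n\sm A_n)\approx\MM_0^+$ has core $S\times\R$. Let $I_n:S\to O_n$ be the inclusion of $S\times\{0\}$ in this core, pushed along the flow into $O_n$. Then $t\circ I_n\simeq p_nt$, and the fiber map of $I_n$ has level $n$.

Regarded as a map into the core $\MM_{c_n}$ of $O_n$, the map $I_n$ has a fiber map of level $0$. So Lemma \ref{loops} gives, for a suitable sign and all periodic $\theta\neq0$,
\begin{equation}\label{root}
I_n(\lambda_\theta)\ \text{is a }v_{c_n}(\pm\theta)\text{-th power in }O_n.
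\end{equation}

The next proposition is the main step. Its proof produces simple curves as transverse level sets, a classical device in the topology of surfaces and 3-manifolds.

\begin{proposition}\label{levels}
Let $\Theta:W\to W'$ be a homeomorphism between the degenerate ends of $\MM_c$ and $\MM_{c'}$. There are $N,n\ge1$, with $O_N\subset W$ and $O'_n\subset W'$, such that the fiber map of $\Theta I_N$ has level $n$ and the fiber map of $\Theta^{-1}I'_n$ has level $N$.
\end{proposition}

\parag{Proof.}
Choose $k$ with $O'_k\subset W'$. Then choose $N$ with $\overline{O_N}\subset W$ and $\Theta(O_N)\subset O'_k$. Let $h$ be the fiber map of $\Theta I_N$, and define $p$ by $t'\circ\Theta I_N\simeq p\,t$.

\parag{Step 1: $p\ne0$.}
The leaves of $O'_k\approx\MM^+_{c'_k}$ are copies of $\C\times\R$ or their quotients by a cyclic group. So a loop of degree zero in $O'_k$ is null-homotopic in $O'_k$. If $p=0$, this applies to $\Theta I_N(\lambda_0)$. Applying $\Theta^{-1}$, we find that $I_N(\lambda_0)$ is null-homotopic. But it has degree $p_N$.

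\parag{Step 2: simple curves from a level set.}
Define $u:\NN_{F'}\to[-1,1]$ as follows. If $(z,0)\in\Theta(O_N)$, put
$$u(z)=\min\big\{1,\ \tau_N(\Theta^{-1}(z,0))-N-1\big\}.$$
Put $u=1$ on $\hat P'$, and $u=-1$ elsewhere. The set $\Theta(\overline{O_N})\cup T(\hat P')$ is compact, and $\Theta^{-1}$ carries the end to the end. So $u$ is continuous, and it equals $-1$ off a compact set.

By uniform continuity there are an $i$ and a smooth function $w:\C\to\R$, equal to $-1$ near infinity, with $|u-w\circ\pi_i|<1/4$. Let $\Gamma$ be the level set of a regular value of $w$ in $(-1/4,1/4)$. It is a finite union of disjoint Jordan curves. As $w>3/4$ on $P'$, the set $\Gamma$ misses $P'$, and every point of $P'$ is enclosed by one of its curves. Since $|u|<1$ on $\pi_i^{-1}(\Gamma)$,
\begin{equation}\label{in}
\Theta^{-1}\big(\pi_i^{-1}(\Gamma)\times\{0\}\big)\subset O_N\cap T(B_N\sm A_N).
\end{equation}

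Fix $z\in\hat P'$ and a curve $\delta_i(z)\subset\Gamma$ enclosing $z_{-i}$. For $j>i$, let $\delta_j(z)$ be the component of $F'^{-1}(\delta_{j-1}(z))$ that encloses $z_{-j}$. These are essential simple closed curves in $\C\sm P'$. Their inverse limit $X_z\subset\pi_i^{-1}(\Gamma)$ is a circle or a dyadic solenoid.

If $X_z$ were a circle, it would bound a disk in its leaf, and $\delta_j(z)$ would be inessential for large $j$. So $X_z\approx\sol$, and $\pi_j|X_z$ winds along $\delta_j(z)$ at a unit rate. We identify $X_z$ with $X_z\times\{0\}\subset\MM_{c'}$.

\parag{Step 3: $h$ winds along these curves.}
By (\ref{in}) and (\ref{collar}), $\Theta^{-1}$ maps $X_z$ into $\MM_0^+$. The preimage of the union of the extra leaves is open in $X_z$, and is a union of path components. All path components of $X_z$ are dense. So this preimage is empty or all of $X_z$.

In the second case, the connected set $\Theta^{-1}(X_z)$ lies in one extra leaf, which is contractible. It is then null-homotopic in $T(B_N\sm\hat P)$, and hence in $O_N$. Applying $\Theta$, we find that $X_z$ is null-homotopic, contrary to Step 2.

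So $\Theta^{-1}(X_z)$ lies in the core $S\times\R$. Therefore $\Theta^{-1}|X_z$ is homotopic in $O_N$ to $I_N\circ b$, for a map $b:X_z\to S$. Consequently the inclusion of $X_z$ is homotopic to $\Theta I_Nb$.

The coordinate $t'$ is constant on $X_z$. So $p\,[t\circ b]=0$ in $\check H^1(X_z;\Z)=\Z[1/2]$. By Step 1, $t\circ b$ is null-homotopic, and we may assume that $b$ maps into the fiber $\sol$. Passing to fiber maps, we obtain an integer $m(z)$ such that
$$(X_z\hookrightarrow\RR_{F'})\ \simeq\ \hat F'^{\,m(z)}\circ h\circ b.$$

For large $j$, it follows that $\pi_{j-m(z)}h$ winds along $\delta_j(z)$. The product of its rate with $|\deg b|$ is a unit. Both factors lie in $\Z[1/2]$, so both are units. In particular $b$ is a homotopy equivalence onto $\sol$.

\parag{Step 4: the curves form a reducing cycle.}
For large $j$, let $\delta_j$ be the class along which $\pi_jh$ winds. By Step 3 it is simple, and $\delta_{j+1}$ is the class of a component of $F'^{-1}(\delta_j)$. The rate at depth $j$ is the rate at depth $j+1$ times the covering degree, which is $1$ or $2$.

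By (\ref{eq}), $\delta_{j-p}=\delta_j$, and the rate at depth $j-p$ is twice that at depth $j$. Hence $p>0$. Moreover, exactly one among $p$ consecutive curves encloses the critical point.

Let $Q_j$ be the open and closed subset of $P'$ enclosed by $\delta_j$. We have $F'(Q_{j+1})\subset Q_j$ and $Q_{j+p}=Q_j$. The adding machine $F'|P'$ is invertible and preserves a measure of full support, so $F'(Q_{j+1})=Q_j$. The sum of the indicator functions of $p$ consecutive sets $Q_j$ is thus continuous and invariant. By minimality it is constant, and its value at the critical point is $1$. So these $p$ sets partition $P'$.

Now apply Steps 2 and 3 to the $p$ points $\hat F'^{\,a}z$, $0\le a<p$. For one large $j$, their coordinates at depth $j$ lie in different members of the partition. So the curves $\delta_j(\hat F'^{\,a}z)$ represent all $p$ classes. They are distinct components of $F'^{-(j-i)}(\Gamma)$, hence disjoint. They enclose disjoint nonempty subsets of $P'$, so they bound disjoint disks.

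These disks form a reducing cycle. By Lemma \ref{red}, it is isotopic to $D'_n$ for some $n$. Thus $h$ has level $n$.

\parag{Step 5: the inverse map.}
Since $X_z\subset O'_k$, the curve $\delta_j(z)$ lies in the basin of $E'_k$ in the plane. It encloses points of $P'$, so it lies in a periodic component $U$ of this basin. Hence $n\ge k$. For large $j$, the curve $\delta_j(z)$ is isotopic in $U\sm P'$ to some $\partial E_n'^{\,a}$.

Lift this isotopy through $\pi_j$. It moves $X_z$, within $B'_k\sm\hat P'$, onto a solenoid over $\partial E_n'^{\,a}$. That solenoid is a deformation retract of a fiber $\sol\times\R$ of the core of $T(B'_n\sm A'_n)$.

So $I'_n|\sol$ is homotopic in $T(B'_k\sm\hat P')$ to the inclusion of $X_z$ composed with a homotopy equivalence $b':\sol\to X_z$. By (\ref{stretch}) the homotopy can be taken in $O'_k\subset W'$. Applying $\Theta^{-1}$ and Step 3, we get
$$\Theta^{-1}I'_n|\sol\ \simeq\ I_N\circ b\circ b'.$$
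Since $b\circ b'$ is a homotopy equivalence of $\sol$, the fiber map of the left side has level $N$. \QED

\parag{Proof of Main Theorem.}
Suppose first that the tails agree as in 1. Increasing both indices, we may assume $N,n\ge1$. Then $f_{c_N}$ and $f_{c'_n}$ are topologically conjugate, possibly reversing orientation. The Structure Theorem gives
$$O_N\approx\MM^+_{c_N}\approx\MM^+_{c'_n}\approx O'_n.$$
These homeomorphisms extend over the mapping tori of the postcritical sets, so they match the degenerate ends. If the whole sequences agree, then $f_c$ and $f_{c'}$ are conjugate, and $\MM_c\approx\MM_{c'}$ by Proposition \ref{reg}.

Conversely, let $\Theta$ be a homeomorphism of the degenerate ends. Take $N$ and $n$ from Proposition \ref{levels}. By (\ref{root}), the loop $\Theta I_N(\lambda_\theta)$ is a $v_{c_N}(\pm\theta)$-th power. By Lemma \ref{loops}, it is exactly the $v_{c'_n}(\pm\theta)$-th power of a generator. The same reasoning applies to $\Theta^{-1}I'_n$. So there are signs $\varepsilon,\varepsilon'$ such that, for all periodic $\theta\ne0$,
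$$v_{c_N}(\theta)\ \big|\ v_{c'_n}(\varepsilon\theta)\ \big|\ v_{c_N}(\varepsilon'\theta).$$
Applying this also to $\varepsilon'\theta$ shows that the three numbers are equal. By Lemma \ref{val}, $c_N$ has the combinatorics of $c'_n$ or of $\overline{c'_n}$. This proves 1.

Finally, let $\Theta:\MM_c\to\MM_{c'}$ be a homeomorphism. By part 4 of the Structure Theorem, it sends the outer end to the outer end. For large $R$, the restriction of $\Theta$ to $S\times\{R\}$ therefore takes values in $S\times(0,\infty)$, and projects to a self-map of $S$. The map constructed in the same way from $\Theta^{-1}$ is a homotopy inverse.

This homotopy equivalence acts by $\pm1$ on $\check H^1(S;\Z)$. So it lifts to a homotopy equivalence of the cyclic cover $\sol\times\R$. Hence the fiber map of $\Theta|S\times\{R\}$ has level $0$.

Apply Lemma \ref{loops} to this map and to the inclusion $S\times\{R\}\subset\MM_c$. Since $\Theta$ induces isomorphisms between the fundamental groups of the leaves, we obtain $v_c(\theta)=v_{c'}(\varepsilon\theta)$ for a fixed sign $\varepsilon$ and all periodic $\theta\ne0$. Lemma \ref{val} now proves 2. \QED

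\end{document}
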